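\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\Sh}{\mathsf S}
\newcommand{\dd}{\mathrm d}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Poi}{\operatorname{Poi}}

\title{Displacement convexity and transport inequalities\\ for log-concave point processes}
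\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the relative entropy with respect to any strongly log-concave point process is displacement convex for Marton's weak transport cost, with optimal constants.
This class contains Poisson processes, all determinantal processes with Hermitian kernel, log-gases with $\beta\le2$, strongly Rayleigh measures and random bases of matroids.
The universal transport inequality that Gozlan, Herry and Peccati proved for Poisson processes therefore holds for all of them, with the same constants and an additional cost term.
Reitzner's convex distance inequality extends to them as well.
Among simple point processes on a finite set, our inequality characterizes log-concavity of the generating polynomial.
\end{abstract}
\noindent{\bf Keywords:} Point processes, transport-entropy inequalities, displacement convexity, Lorentzian polynomials, concentration of measure.\\
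{\bf MSC2020:} 60G55; 60E15; 49Q22.

\section{Introduction}

In this paper, we obtain sharp transport-entropy inequalities for a class of point processes that allows strong, long-range interaction.

Marton \cite{Marton} showed that every product measure satisfies a transport inequality for a weak, non-linear cost, and deduced Talagrand's convex distance inequality \cite{Talagrand} from it.
Dembo \cite{Dembo} sharpened her inequality using the cost functions
\begin{equation}\label{eq:alpha}
\alpha_t(u)=\frac{t(1-u)\log(1-u)-(1-tu)\log(1-tu)}{t(1-t)},\qquad u\in[0,1],\ t\in(0,1).
\end{equation}
Gozlan, Herry and Peccati \cite{GHP} carried this theory over to Poisson processes.

To recall their result, we fix a complete separable metric space $(Z,d)$.
Let $\cN(Z)$ be the space of configurations, that is, integer-valued measures on $Z$ that are finite on bounded sets.
We write $\xi(x)=\xi(\{x\})$, and $\cH$ denotes relative entropy.
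For $\xi\in\cN(Z)$ and a law $\Pi$ on $\cN(Z)$, set
\[
c_t(\xi,\Pi)=\int\alpha_t\Big(\int\Big[1-\frac{\chi(x)}{\xi(x)}\Big]_+\Pi(\dd\chi)\Big)\,\xi(\dd x).
\]
By \cite[Theorems 1.2 and 3.5]{GHP}, if $\Gamma$ is the law of a Poisson process, then for all laws $\Pi_0,\Pi_1$,
\begin{equation}\label{eq:GHP}
\inf_{\xi_0\sim\Pi_0,\ \xi_1\sim\Pi_1}\E\,c_t\big(\xi_0,\Law(\xi_1|\xi_0)\big)\le\frac1t\cH(\Pi_0|\Gamma)+\frac1{1-t}\cH(\Pi_1|\Gamma).
\end{equation}
The proof uses tensorization, and so depends on the independence of the points.
Its authors ask whether this cost supports a displacement convexity inequality \cite[Section 6.2]{GHP}, a question repeated in \cite[Section 1.4.2]{DHS}.
They also ask for transport inequalities for interacting processes, such as determinantal ones \cite[Section 6.3]{GHP}.
We answer both questions.

Following Gurvits \cite{Gurvits}, a law $\mu$ on $\N^n$ is \emph{strongly log-concave} if every partial derivative $\partial^kG$, $k\in\N^n$, of its generating function $G(z)=\sum_k\mu(k)z^k$ is either identically zero or log-concave on $(0,1)^n$.
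We call a point process $\eta$, or its law, \emph{strongly log-concave} if every finite family of disjoint bounded Borel sets can be refined into a finite family $B_1,\dots,B_n$ for which $(\eta(B_1),\dots,\eta(B_n))$ has a strongly log-concave law.
Proposition~\ref{prop:examples} lists examples.
They include the sine, Airy and Ginibre processes, the eigenvalues of the GOE, and uniform spanning trees of finite graphs.

We interpolate between configurations by deleting and inserting points.
A \emph{birth-death interpolation} consists of a point process $\zeta$ on $Z$ and two point processes $\omega_0,\omega_1$ on $Z\times[0,1]$, with projections $\zeta_0,\zeta_1$ on $Z$.
We require, for $i=0$ and for $i=1$, that given $(\zeta,\zeta_i)$ the process $\omega_i$ is obtained by attaching independent uniform marks to the points of $\zeta_i$.
The marks of $\omega_0$ may be correlated with those of $\omega_1$.
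We put
\[
\xi_t=\zeta+\omega_0(\,\cdot\times(t,1])+\omega_1(\,\cdot\times[0,t]),\qquad t\in[0,1].
\]
Thus the points of $\zeta$ stay, those of $\zeta_0$ die and those of $\zeta_1$ are born, and the endpoints are $\xi_i=\zeta+\zeta_i$.
The cost of the interpolation is
\[
\cC_t=\E\int\alpha_t(u_0)\,\dd\xi_0+\E\int\alpha_{1-t}(u_1)\,\dd\xi_1,\qquad\text{where } u_i(x)=\frac{\E[\zeta_i(x)\mid\xi_i]}{\xi_i(x)} .
\]

\begin{theorem}\label{thm:main}
Let $\Gamma$ be the law of a strongly log-concave point process on $Z$, and let $\Pi_0,\Pi_1$ have finite entropy relative to $\Gamma$.
There is a birth-death interpolation with $\xi_0\sim\Pi_0$ and $\xi_1\sim\Pi_1$ such that, for all $t\in(0,1)$,
\begin{equation}\label{eq:main}
\cH(\Law\xi_t|\Gamma)+t(1-t)\,\cC_t\le(1-t)\cH(\Pi_0|\Gamma)+t\,\cH(\Pi_1|\Gamma).
\end{equation}
\end{theorem}

No moment assumption is made, and the process may have infinitely many points.
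Entropy is non-negative, $\alpha_t$ is increasing, and $[\xi_i(x)-\xi_{1-i}(x)]_+\le\zeta_i(x)$.
Dividing \eqref{eq:main} by $t(1-t)$ therefore gives the following.

\begin{corollary}\label{cor:transport}
Under the same assumptions, there is one coupling $(\xi_0,\xi_1)$ of $\Pi_0$ and $\Pi_1$ such that, for all $t\in(0,1)$,
\begin{equation}\label{eq:transport}
\E\,c_t\big(\xi_0,\Law(\xi_1|\xi_0)\big)+\E\,c_{1-t}\big(\xi_1,\Law(\xi_0|\xi_1)\big)\le\frac1t\cH(\Pi_0|\Gamma)+\frac1{1-t}\cH(\Pi_1|\Gamma).
\end{equation}
\end{corollary}

Inequality \eqref{eq:GHP} is the Poisson case of \eqref{eq:transport}, with the second term discarded.
Our inequality leaves no slack: \eqref{eq:main} is an equality when $\Gamma$, $\Pi_0$ and $\Pi_1$ are Poisson laws with comparable finite intensities (Proposition~\ref{prop:equality}).
For simple processes on a finite set, the hypothesis cannot be weakened either.

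\begin{theorem}\label{thm:converse}
Let $Z$ be finite, and let $\Gamma$ be the law of a random subset of $Z$, with generating polynomial $G$.
The following are equivalent:
\begin{enumerate}[(i),nosep]
\item $\Gamma$ is strongly log-concave;
\item the conclusion of Theorem~\ref{thm:main} holds for all $\Pi_0,\Pi_1$ of finite relative entropy;
\item $G$ is log-concave on $(0,\infty)^Z$.
\end{enumerate}
\end{theorem}

Let us compare these statements with earlier work.
The shape of \eqref{eq:main}, with two weak costs, is due to Gozlan, Roberto, Samson and Tetali \cite{GRST}, who proved such an inequality with quadratic costs for product measures on products of complete graphs.
Samson \cite{Samson} obtained related inequalities on other graphs, including slices of the cube.
On configuration spaces, geodesic convexity of the entropy is known for non-local Benamou--Brenier distances.
It was proved for Poisson processes by Dello Schiavo, Herry and Suzuki \cite{DHS}, and for Papangelou processes under a Dobrushin-type condition by Erbar, Huesmann and Stange \cite{EHS}.
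Those distances are built from the reference process and are different from Marton's cost.
For Gibbs processes, $L_1$ transport inequalities appear in \cite{MSWW}.

Log-concavity of generating functions \cite{Gurvits,AOV,BH} is known to imply other functional inequalities.
Cryan, Guo and Mousa \cite{CGM} proved entropy contraction in the homogeneous case, and Ercan \cite{Ercan} recently extended it to matrix entropies.
Chen and Wang \cite{CW} proved Poincar\'e, Brascamp--Lieb and Wu-type logarithmic Sobolev inequalities on $\N^n$.
For strongly Rayleigh measures, concentration of Lipschitz functionals is due to Pemantle and Peres \cite{PP}.
Adamczak and Polaczyk \cite{AP} refined it, and proved a convex distance inequality for Bernoulli variables conditioned on their sum.
To our knowledge, neither \eqref{eq:GHP} nor Reitzner's inequality \cite{Reitzner} was known for general determinantal processes, and \eqref{eq:main} is new even for Poisson processes.

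Two constructions replace tensorization in our proof.
The first treats laws with disjoint supports.
It exchanges the points one at a time, along a path that minimizes the total entropy, and the entropy turns out to be convex along this path.
The reduction to two particles used there follows \cite{CGM} (see also \cite{Ercan}), and the resulting inequality is a relative of the thinning inequality of Yu and Johnson \cite{YJ}.
The second construction is a variant of Marton's sequential coupling in which \emph{only the common points} are revealed.
What is left at the end has disjoint supports, so the first construction applies.

Section~\ref{sec:prelim} collects standard facts.
Section~\ref{sec:main} gives the examples and proves Theorems~\ref{thm:main} and~\ref{thm:converse}.
Section~\ref{sec:conc} derives concentration estimates, and Section~\ref{sec:open} states two questions that we leave open.

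\section{Preliminaries on configurations, entropy and polynomials}\label{sec:prelim}

\subsection{Topology of configuration spaces}\label{sec:top}
We give $\cN(Z)$ the vague topology, generated by the maps $\xi\mapsto\xi(f)=\int f\,\dd\xi$ for $f\ge0$ bounded and continuous with bounded support.
We use the following facts from \cite[Chapter 4]{Kallenberg}.
The space $\cN(Z)$ is Polish.
Point processes $\xi^k$ converge in law to $\xi$ if and only if $\xi^k(f)\to\xi(f)$ in law for every such $f$.
They are tight if and only if, for every bounded Borel set $B$, the variables $\xi^k(B)$ are tight and $\inf_K\sup_k\Prob(\xi^k(B\setminus K)>0)=0$, the infimum being over compact sets $K$.

\subsection{Entropy}
Relative entropy is jointly lower semi-continuous for weak convergence.
It does not increase when the same Markov kernel is applied to both arguments.
We also use Gibbs' inequality
\[
\cH(\nu|\mu)\ge\nu(f)-\log\mu(e^f).
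\]
On a finite set, we define $\cH(p|W)=\sum p\log(p/W)$ for any non-negative weight $W$.
Gibbs' inequality remains valid, with equality when $p\propto e^fW$.

When the weight is understood, we write $\cF(U)=\cH(\Law U|W)$, and $\cF(U|C)$ for the average of this quantity over the conditional laws of $U$ given $C$.
If $\Sh$ denotes Shannon entropy, then
\begin{equation}\label{eq:chain}
\cF(U|C)=\cF(U)+\Sh(C)-\Sh(C|U).
\end{equation}
The binary entropy is $h(p)=-p\log p-(1-p)\log(1-p)$.

\subsection{The cost functions}
We have $\alpha_t(0)=\alpha_t'(0)=0$ and $\alpha_t''(u)=1/((1-u)(1-tu))$.
So $\alpha_t$ is convex and increasing, and $\alpha_t(u)\ge u^2/2$.
For $a,b\ge0$, put $c=a\wedge b$, $m=(1-t)a+tb$ and
\[
\Psi_t(a,b)=(1-t)\,a\log a+t\,b\log b-m\log m .
\]
The function $\Psi_t$ is homogeneous of degree one.
Direct computation gives
\begin{align}
\Psi_t(a,b)&=t(1-t)\big[a\,\alpha_t(1-c/a)+b\,\alpha_{1-t}(1-c/b)\big],\label{eq:psi1}\\
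\Psi_t(a-c,b-c)&=-(a-c)(1-t)\log(1-t)-(b-c)\,t\log t,\label{eq:psi2}\\
\Psi_t(a-c,b-c)-\Psi_t(a,b)&=m\,h(c/m)-(1-t)\,a\,h(c/a)-t\,b\,h(c/b).\label{eq:psi3}
\end{align}
A term with a vanishing prefactor is read as zero.
For \eqref{eq:psi3}, use the identity $m\,h(c/m)=m\log m-c\log c-(m-c)\log(m-c)$.

\subsection{Lorentzian polynomials}
The following results of Br\"and\'en and Huh \cite[Section 2]{BH} are needed only for the examples.
A homogeneous polynomial with non-negative coefficients is \emph{Lorentzian} if its support is M-convex and each of its derivatives of degree two has a Hessian with at most one positive eigenvalue.
This holds if and only if all its non-zero derivatives are log-concave on the positive orthant.
It holds whenever the polynomial is stable, and it is preserved by linear substitutions with non-negative coefficients.
Setting one variable of a Lorentzian polynomial equal to $1$, and taking locally uniform limits on $\mathbb C^n$, therefore produces strongly log-concave generating functions.

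\section{Transport inequalities for log-concave point processes}\label{sec:main}

\subsection{Strongly log-concave point processes}

\begin{proposition}\label{prop:examples}
The following point processes are strongly log-concave.
\begin{enumerate}[(a),nosep]
\item Poisson processes whose intensity is finite on bounded sets.
\item Mixed binomial processes $\sum_{i\le N}\delta_{X_i}$, with $X_i$ i.i.d.\ and independent of $N$, when $k\mapsto k!\,\Prob(N=k)$ is log-concave and supported on an interval.
\item Determinantal processes with a Hermitian kernel $0\le K\le I$ that is trace class on bounded sets.
\item Strongly Rayleigh measures on a finite set, and uniformly random bases or independent sets of a matroid.
\item Gases of $N$ particles in $\R^d$ with density proportional to $\prod_{i<j}|x_i-x_j|^\beta$ with respect to $\sigma^{\otimes N}$. Here $0<\beta\le2$, and $\sigma$ is any non-atomic probability measure for which this product is integrable.
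\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the generating function of the counts in disjoint bounded sets $B_1,\dots,B_n$.
In case (a), every non-zero derivative of $G$ is log-affine.
In case (b), $G$ is the generating function of $N$ composed with an affine map with non-negative coefficients.
Under our assumption, the generating function of $N$ and its non-zero derivatives are log-concave on $(0,\infty)$ \cite{Gurvits}.

In case (c), let $K_B$ be the compression of $K$ to $\bigcup B_i$, and let $A_i=K_B^{1/2}1_{B_i}K_B^{1/2}$.
Then $G(z)=\det(I-K_B+\sum z_iA_i)$; see \cite{Soshnikov}.
Compress all operators to the span of the first $r$ eigenvectors of $K_B$.
The polynomial $\det(y(I-K_B)+\sum z_iA_i)$ is then the determinant of a positive semidefinite pencil.
It is stable with non-negative coefficients, hence Lorentzian.
Set $y=1$ and let $r\to\infty$.

In case (d), the homogenized generating polynomial is stable \cite{BBL} or Lorentzian \cite{AOV,ALOV,BH}.

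In case (e), take i.i.d.\ points $s_1,s_2,\dots$ with law $\sigma$, and consider
\[
\sum_{S\subset\{1,\dots,r\},\ |S|=N}\ \prod_{\{i,j\}\subset S}|s_i-s_j|^\beta\ \prod_{i\in S}y_i .
\]
Its support consists of all $N$-subsets, so it is M-convex.
The Hessian of each non-zero derivative of degree two is diagonally congruent to a principal submatrix of $(|s_i-s_j|^\beta)$.
That matrix is conditionally negative definite \cite{Schoenberg}, so the polynomial is Lorentzian.
Substitute $y_i=z_j$ if $s_i\in B_j$, and $y_i=1$ if $s_i$ lies in none of these sets.
After normalization, the coefficients converge to those of $G$ as $r\to\infty$, by the strong law for $U$-statistics.
\end{proof}

Some condition on $N$ is needed in (b).
If $N$ is uniform on $\{0,n\}$, take $\Pi_0$ and $\Pi_1$ to be the laws conditioned on $N=n$ and on $N=0$.
Then \eqref{eq:GHP} fails for large $n$.

\subsection{Laws with disjoint supports}
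In this subsection and the next, $V=\{1,\dots,n\}$, and we identify subsets of $V$ with vectors in $\{0,1\}^V$.
We consider weights $W\colon\N^V\to[0,\infty)$ with the following two properties.
\begin{enumerate}[(L1),nosep]
\item If $W(k)>0$ and $k'\le k$, then $W(k')>0$.
\item If $W(k)>0$, then the matrix $\big(W(k+e_x)W(k+e_y)-W(k)W(k+e_x+e_y)\big)_{x,y\in V}$ is positive semidefinite.
\end{enumerate}
For $W(k)=k!\,\mu(k)$, this is the ultra-log-concavity of $\mu$ studied in \cite{CW}.
Both properties pass from $W$ to any translate $W(c+\cdot)$.

\begin{proposition}\label{prop:disjoint}
Let $W$ satisfy {\rm(L1)} and {\rm(L2)}, and let $S_0,S_1\subset V$ be disjoint.
Let $X\subset S_0$ and $Y\subset S_1$ be random sets with $\cF(X),\cF(Y)<\infty$, and let $\varepsilon>0$.
There is a coupling of a copy of $X$ with independent uniform marks and a copy of $Y$ with independent uniform marks, with the following property.
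If $M_t$ consists of the points of $X$ with mark $>t$ and the points of $Y$ with mark $\le t$, then for all $t\in[0,1]$,
\[
\cF(M_t)\le\varphi(t)+\varepsilon,
\]
where
\[
\varphi(t)=(1-t)\cF(X)+t\cF(Y)+(1-t)\log(1-t)\,\E|X|+t\log t\;\E|Y| .
\]
\end{proposition}

We first treat two particles.

\begin{lemma}\label{lem:two}
Let $A$ be a finite set, and let $Q$ be a symmetric weight on $A^2$ with at most one positive eigenvalue.
Let $p,q$ be symmetric laws on $A^2$, with one-dimensional marginals $\bar p,\bar q$.
Then some coupling $r$ of $\bar q$ and $\bar p$ satisfies
\[
2\cH(r|Q)\le\cH(p|Q)+\cH(q|Q).
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite, so that $Q\ne0$.
For $a,b\in(0,\infty)^A$, write $Q\langle a,b\rangle=\sum Q(x,y)a_xb_y>0$.
The form $Q$ is not positive definite on any plane, so
\[
Q\langle b,a\rangle^2\ge Q\langle a,a\rangle\, Q\langle b,b\rangle .
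\]
Gibbs' inequality gives $\cH(p|Q)\ge2\bar p(\log a)-\log Q\langle a,a\rangle$, and likewise for $q$ and $b$.
Hence
\[
\bar q(\log b)+\bar p(\log a)-\log Q\langle b,a\rangle\le\tfrac12\big(\cH(p|Q)+\cH(q|Q)\big).
\]
The left side is the minimum of
\[
\cH(r|Q)+(\bar q-r_1)(\log b)+(\bar p-r_2)(\log a)
\]
over all laws $r$ on the support of $Q$, where $r_1,r_2$ are the marginals of $r$.
This expression is continuous and convex in $r$, which ranges over a simplex, and it is affine in $(\log a,\log b)$.
By the minimax theorem, the supremum over $a,b$ of this minimum equals the minimum of $\cH(r|Q)$ over the couplings of $\bar q$ and $\bar p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disjoint}]
Let $A=V\cup\{*\}$, where $*$ is a blank letter, and put $e_*=0$.
A word $w$ over $A$ has content $[w]=\sum_ie_{w_i}$ and weight $W([w])$.
Fix $N\ge2n$.
For words $x,y\in A^N$, define the hybrid words
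\[
w^j=(y_1,\dots,y_j,x_{j+1},\dots,x_N),\qquad 0\le j\le N .
\]
Let $\mathcal K$ be the set of laws of pairs $(x,y)$ such that $[x]$ has the law of $X$, $[y]$ has the law of $Y$, and every hybrid has positive weight almost surely.

This set is compact.
To see that it is not empty, write $X$ in the first $n$ positions of $x$ and $Y$ in the last $n$ positions of $y$, with blanks elsewhere.
The content of each hybrid is then contained in $X$ or in $Y$, and (L1) applies.

The functions $E_j=\cF(w^j)$ are continuous on $\mathcal K$.
Among the minimizers of $E_0+E_N$ in $\mathcal K$, choose one that minimizes $\sum_jE_j$.

\medskip\noindent\emph{Step 1: $x$ and $y$ are each exchangeable, and $j\mapsto E_j$ is convex.}
Fix $1\le j<N$ and set
\[
T=(y_1,\dots,y_{j-1},x_{j+2},\dots,x_N),\quad P=(x,y_1,\dots,y_{j-1}),\quad F=(y,x_{j+2},\dots,x_N).
\]
The variable $P$ determines $w^i$ for $i<j$, the variable $F$ determines $w^i$ for $i>j$, and both contain $T$.
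Form $P'$ from $P$ by exchanging $x_j$ and $x_{j+1}$ with probability $1/2$.
Form $F'$ from $F$ in the same way, exchanging $y_j$ and $y_{j+1}$.
Neither operation changes $T$.
Given $T$, the laws $p_T$ of $(x'_j,x'_{j+1})$ and $q_T$ of $(y'_j,y'_{j+1})$ are symmetric.

For letters $u,v\in A$, let $Q_T(u,v)=W([T]+e_u+e_v)$.
By (L1), $W([T])>0$ almost surely.
By (L2), the matrix $W([T])\,Q_T$ is the rank-one matrix $\big(W([T]+e_u)W([T]+e_v)\big)_{u,v\in A}$ minus a positive semidefinite matrix.
So $Q_T$ has at most one positive eigenvalue.

Let $r_T$ be the coupling that Lemma~\ref{lem:two} provides for $p_T$ and $q_T$.
Conditionally on $T$, couple $P'$ and $F'$ so that $(y'_j,x'_{j+1})$ has law $r_T$.
This defines a new pair of words $(x',y')$, with hybrid entropies $E'_i$.

For $i\ne j$, the new law of $w^i$ is the average of the old law and its image under the transposition of positions $j$ and $j+1$.
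The weight is invariant under this transposition, and entropy is strictly convex.
Hence $E_i'\le E_i$, with equality only if the old law is invariant.
Moreover, by the chain rule, $E'_{j-1}$, $E'_j$ and $E'_{j+1}$ are obtained by adding $-\Sh(T)$ to $\E\cH(p_T|Q_T)$, $\E\cH(r_T|Q_T)$ and $\E\cH(q_T|Q_T)$, respectively.
Therefore
\[
2E'_j\le E'_{j-1}+E'_{j+1}\le E_{j-1}+E_{j+1}.
\]
In particular, the new law belongs to $\mathcal K$.

The minimality of $E_0+E_N$ forces $E_0'=E_0$ and $E'_N=E_N$.
So the laws of $x$ and of $y$ are invariant under the transposition.
The minimality of $\sum_iE_i$ then forces $E_j\le E_j'$.
Since $j$ was arbitrary, both claims follow.

\medskip\noindent\emph{Step 2: forgetting the order.}
Given $[x]$, the exchangeable word $x$ is uniformly distributed over at least $(N-n)^{|[x]|}$ words.
With $\delta_N=n\log\frac N{N-n}$, this gives
\[
E_0\le\cF(X)-\E|X|\log N+\delta_N,\qquad E_N\le\cF(Y)-\E|Y|\log N+\delta_N .
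\]
Let $s=j/N$ and $M^j=[w^j]$.
Since $S_0$ and $S_1$ are disjoint, $M^j$ is a set.
Its points in $S_0$ occupy positions after $j$, and its points in $S_1$ occupy positions up to $j$.
Given $M^j$, the word $w^j$ thus takes at most $(N-j)^{|M^j\cap S_0|}\,j^{|M^j\cap S_1|}$ values.
By exchangeability, these two exponents have means $(1-s)\E|X|$ and $s\,\E|Y|$.
Using $E_j\le(1-s)E_0+sE_N$, we obtain
\begin{align*}
\cF(M^j)&=E_j+\Sh(w^j|M^j)\\
&\le E_j+(1-s)\E|X|\log\big(N(1-s)\big)+s\,\E|Y|\log(Ns)\le\varphi(s)+\delta_N .
\end{align*}

\medskip\noindent\emph{Step 3: the marks.}
Let $U_1<\dots<U_N$ be the order statistics of $N$ independent uniform variables, independent of $(x,y)$.
Give the mark $U_j$ to $x_j$ and to $y_j$, and discard the blanks.
Since $x$ is exchangeable, the marks of the points of $[x]$ are independent and uniform given $[x]$.
The same holds for $y$.

We have $M_t=M^{J}$, where $J=\#\{j:U_j\le t\}$ is binomial with parameters $N,t$ and is independent of $(x,y)$.
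By convexity of the entropy,
\[
\cF(M_t)\le\E\varphi(J/N)+\delta_N .
\]
As $N\to\infty$, we have $\delta_N\to0$, and the Bernstein polynomials $t\mapsto\E\varphi(J/N)$ converge uniformly to $\varphi$.
It remains to take $N$ large.
\end{proof}

\subsection{Finite state space}

\begin{proposition}\label{prop:finite}
Let $\mu$ be a law on $\N^V$ such that $W(k)=k!\,\mu(k)$ satisfies {\rm(L1)} and {\rm(L2)}.
Let $\nu_0,\nu_1$ be laws on $\{0,1\}^V$ with finite entropy relative to $\mu$, and let $\varepsilon>0$.
There is a birth-death interpolation on $V$, with $\xi_0\sim\nu_0$ and $\xi_1\sim\nu_1$, such that for all $t\in(0,1)$,
\[
\cH(\Law\xi_t|\mu)+t(1-t)\,\cC_t\le(1-t)\cH(\nu_0|\mu)+t\,\cH(\nu_1|\mu)+\varepsilon .
\]
\end{proposition}

\begin{proof}
For a random set $U$ we have $\cF(U)=\cH(\Law U|\mu)$, because $W=\mu$ on $\{0,1\}^V$.

\medskip\noindent\emph{Step 1: the common points.}
We run two separate experiments.
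The first draws $X\sim\nu_0$ and builds a subset $C\subset X$.
The second draws $Y\sim\nu_1$ and builds a subset $C\subset Y$.

Suppose that $C_{<\ell}=(C_1,\dots,C_{\ell-1})$ has been built and has the same law in both experiments.
Define the following functions of $C_{<\ell}$:
\[
a_\ell=\Prob(X_\ell=1\mid C_{<\ell}),\qquad b_\ell=\Prob(Y_\ell=1\mid C_{<\ell}),\qquad c_\ell=a_\ell\wedge b_\ell .
\]
In the first experiment, given $(X,C_{<\ell})$, set $C_\ell=1$ with probability $X_\ell\,c_\ell/a_\ell$.
In the second, given $(Y,C_{<\ell})$, set $C_\ell=1$ with probability $Y_\ell\,c_\ell/b_\ell$.
In both cases $\Prob(C_\ell=1\mid C_{<\ell})=c_\ell$.
By induction, $C$ has the same law in the two experiments.

Almost surely, $X\setminus C$ is contained in $S_0=\{\ell:a_\ell>b_\ell\}$, and $Y\setminus C$ is contained in $S_1=\{\ell:b_\ell>a_\ell\}$.
These two sets are disjoint and are determined by $C$.
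For each value of $C$, apply Proposition~\ref{prop:disjoint} to the conditional laws of $X\setminus C$ and $Y\setminus C$, with the weight $W(C+\cdot)$.
This puts the two experiments on one probability space.
It yields a birth-death interpolation with $\zeta=C$, $\xi_0=X$ and $\xi_1=Y$, in which every $\xi_t$ is a set.

\medskip\noindent\emph{Step 2: the entropy.}
We have $\E|X\setminus C|=\sum_\ell\E(a_\ell-c_\ell)$ and $\E|Y\setminus C|=\sum_\ell\E(b_\ell-c_\ell)$.
Average the conclusion of Proposition~\ref{prop:disjoint} over $C$ and use \eqref{eq:psi2}:
\begin{equation}\label{eq:cond}
\cF(\xi_t|C)\le(1-t)\cF(X|C)+t\cF(Y|C)-\sum_\ell\E\Psi_t(a_\ell-c_\ell,b_\ell-c_\ell)+\varepsilon .
\end{equation}
By the construction of $C$ and the chain rule,
\[
\Sh(C|X)=\sum_\ell\E\big[a_\ell\,h(c_\ell/a_\ell)\big],\qquad \Sh(C|Y)=\sum_\ell\E\big[b_\ell\,h(c_\ell/b_\ell)\big].
\]
The marks of $X\setminus C$ are uniform given $(C,X)$, and those of $Y\setminus C$ are uniform given $(C,Y)$.
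Hence
\[
\Prob(\ell\in\xi_t\mid C_{<\ell})=c_\ell+(1-t)(a_\ell-c_\ell)+t(b_\ell-c_\ell)=(1-t)a_\ell+tb_\ell=:m_\ell .
\]
Since $C\subset\xi_t$ and conditioning reduces Shannon entropy,
\[
\Sh(C|\xi_t)\le\sum_\ell\Sh\big(C_\ell\mid C_{<\ell},\xi_t(\ell)\big)=\sum_\ell\E\big[m_\ell\,h(c_\ell/m_\ell)\big].
\]
Combining these three relations with \eqref{eq:psi3} gives
\[
\Sh(C|\xi_t)-(1-t)\Sh(C|X)-t\,\Sh(C|Y)\le\sum_\ell\E\big[\Psi_t(a_\ell-c_\ell,b_\ell-c_\ell)-\Psi_t(a_\ell,b_\ell)\big].
\]
Now insert \eqref{eq:chain} into \eqref{eq:cond}.
The terms $\Sh(C)$ cancel, and so do the terms $\Psi_t(a_\ell-c_\ell,b_\ell-c_\ell)$.
We are left with
\begin{equation}\label{eq:gain}
\cF(\xi_t)+\sum_\ell\E\Psi_t(a_\ell,b_\ell)\le(1-t)\cF(X)+t\cF(Y)+\varepsilon .
\end{equation}

\medskip\noindent\emph{Step 3: the cost.}
For $\ell\in X$, we have $u_0(\ell)=\Prob(\ell\notin C\mid X)=\E[1-c_\ell/a_\ell\mid X]$.
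By Jensen's inequality,
\[
\E\big[X_\ell\,\alpha_t(u_0(\ell))\big]\le\E\big[X_\ell\,\alpha_t(1-c_\ell/a_\ell)\big]=\E\big[a_\ell\,\alpha_t(1-c_\ell/a_\ell)\big].
\]
The same argument applies to $Y$, with $b_\ell$ and $\alpha_{1-t}$.
By \eqref{eq:psi1}, it follows that
\[
t(1-t)\,\cC_t\le\sum_\ell\E\Psi_t(a_\ell,b_\ell).
\]
Together with \eqref{eq:gain}, this proves the proposition.
\end{proof}

\subsection{General state space}
We pass to the limit with the help of the following lemma, which is proved at the end of this subsection.

\begin{lemma}\label{lem:lsc}
Fix $t\in(0,1)$.
For point processes $\chi\le\xi$, let $I(\chi|\xi)=\E\int\alpha_t(u)\,\dd\xi$, where $u(x)=\E[\chi(x)\mid\xi]/\xi(x)$.
Then $I$ is lower semi-continuous with respect to convergence in law of the pair $(\chi,\xi)$.
Moreover, if $\chi\le\xi$ are random subsets of a finite set $V$ and $\pi\colon V\to Z$ is any map, then $I(\pi_\#\chi|\pi_\#\xi)\le I(\chi|\xi)$.
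\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: discretization.}
Fix $o\in Z$ and $k\ge2$.
Partition the ball $B(o,k)$ into countably many Borel sets of diameter at most $1/k$.
Keep finitely many of them, enough that under each of $\Gamma,\Pi_0,\Pi_1$ the rest of the ball contains a point with probability at most $1/k$.
Refine the retained sets into non-empty sets $B_1,\dots,B_n$ whose counts under $\Gamma$ have a strongly log-concave generating function $G$.

Let $V=\{1,\dots,n\}\times\{1,\dots,L\}$, with $L$ chosen below.
Let $\pi\colon V\to Z$ send $(j,l)$ to a fixed point of $B_j$.
We transform a configuration on $Z$ into a random element of $\N^V$, treating its points independently:
\begin{itemize}[nosep]
\item points outside $\bigcup B_j$ are erased;
\item a point of $B_j$ is erased with probability $1/k$, and is otherwise sent to $(j,l)$ with $l$ uniform.
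\end{itemize}
Let $\mu,\tilde\nu_0,\tilde\nu_1$ be the images of $\Gamma,\Pi_0,\Pi_1$ under this Markov kernel.

The generating function of $\mu$ is obtained from $G$ by substituting $z_j=\frac1k+\theta\sum_lz_{j,l}$, where $\theta=(1-\frac1k)/L$.
For $m\in\N^V$, write $\bar m_j=\sum_lm_{j,l}$.
Then
\[
W(m)=m!\,\mu(m)=\theta^{|m|}\,\partial^{\bar m}G(\tfrac1k,\dots,\tfrac1k).
\]
Property (L1) holds because $G$ has non-negative coefficients.
Property (L2) holds because $\partial^{\bar m}G$ is log-concave near $(\frac1k,\dots,\frac1k)$.

Choose $L$ so large that $p_i=\tilde\nu_i(\{0,1\}^V)\ge1-1/k$ for $i=0,1$.
Let $\nu_i$ be $\tilde\nu_i$ conditioned on $\{0,1\}^V$.
Splitting the entropy according to this event gives
\begin{equation}\label{eq:endpoints}
p_i\,\cH(\nu_i|\mu)-h(p_i)\le\cH(\tilde\nu_i|\mu)\le\cH(\Pi_i|\Gamma).
\end{equation}

Apply Proposition~\ref{prop:finite} with $\varepsilon=1/k$, and push the interpolation forward by $\pi$.
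We obtain a birth-death interpolation $(\zeta^k,\omega_0^k,\omega_1^k)$ on $Z$, with path $\xi^k_t$ and cost $\cC^k_t$.
Let $\Gamma^k$ be the image of $\mu$ under $\pi_\#$.
The push-forward does not increase the entropy, and by Lemma~\ref{lem:lsc} it does not increase the cost.
With \eqref{eq:endpoints}, we get for every $t\in(0,1)$
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}\Big[\cH(\Law\xi^k_t|\Gamma^k)+t(1-t)\,\cC_t^k\Big]\le(1-t)\cH(\Pi_0|\Gamma)+t\,\cH(\Pi_1|\Gamma).
\end{equation}

\medskip\noindent\emph{Step 2: passage to the limit.}
A configuration has finitely many points in a given ball.
Under each of $\Gamma,\Pi_0,\Pi_1$, with probability tending to one, none of these points is erased, and each is moved by at most $1/k$.
Also $p_i\to1$.
Hence $\Gamma^k\to\Gamma$ and $\Law\xi_i^k\to\Pi_i$ weakly.

We have $\zeta^k\le\xi_0^k$, and the projection $\zeta_i^k$ of $\omega_i^k$ satisfies $\zeta^k_i\le\xi_i^k$.
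By the criterion of Section~\ref{sec:top}, the triples $(\zeta^k,\omega_0^k,\omega_1^k)$ are tight.
Let $(\zeta,\omega_0,\omega_1)$ be their limit in law along a subsequence.

The condition on the marks is equivalent to the identities
\[
\E\,e^{-\zeta(f)-\omega_i(g)}=\E\,e^{-\zeta(f)-\zeta_i(\tilde g)},\qquad \tilde g(x)=-\log\int_0^1e^{-g(x,s)}\,\dd s,
\]
for all bounded continuous $f,g\ge0$ with bounded support.
These identities pass to the limit, so the limit is a birth-death interpolation.

In particular, for each fixed $t$, almost surely no mark equals $t$.
The continuous mapping theorem now shows, along the same subsequence, that $\xi_t^k\to\xi_t$ in law for every $t$, and that $(\zeta^k_i,\xi^k_i)\to(\zeta_i,\xi_i)$ in law for $i=0,1$.
Thus $\xi_i\sim\Pi_i$.
Inequality \eqref{eq:main} follows from \eqref{eq:limsup}, the joint lower semi-continuity of $\cH$, and Lemma~\ref{lem:lsc}.
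\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lsc}]
For $s\ge0$, let $\alpha^*(s)=\sup_{0\le u\le1}(su-\alpha_t(u))$.
This function is $1$-Lipschitz and vanishes at $0$.
Let $f_R(x)=1\wedge[R+1-d(o,x)]_+$, and consider the open sets
\[
O_{R,K}=\{(\xi,x)\in\cN(Z)\times Z:\ d(o,x)<R,\ \xi(f_R)<K\}.
\]
Let $\mathcal G$ be the class of bounded continuous functions $g\ge0$ that vanish outside some $O_{R,K}$.
We claim that
\begin{equation}\label{eq:dual}
I(\chi|\xi)=\sup_{g\in\mathcal G}\E\Big[\int g(\xi,x)\,\chi(\dd x)-\int\alpha^*(g(\xi,x))\,\xi(\dd x)\Big].
\end{equation}

The measure $\rho=\E[\delta_\xi\otimes\xi]$ gives mass at most $K$ to $O_{R,K}$.
The expectation in \eqref{eq:dual} equals $\int(gu-\alpha^*(g))\,\dd\rho$.
By the definition of $\alpha^*$, it is at most $\int\alpha_t(u)\,\dd\rho=I(\chi|\xi)$.

For the reverse inequality, take $g=(\alpha_t'(u)\wedge r)1_{O_{R,K}}$.
The integrand $gu-\alpha^*(g)$ is then non-negative.
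It increases to $\alpha_t(u)$ as $r$, $K$ and $R$ tend to infinity in turn.
Each such $g$ is a limit in $L^1(\rho)$ of functions in $\mathcal G$, and the integral is continuous for this convergence.
This proves \eqref{eq:dual}.

For $g\in\mathcal G$, the expression in brackets is bounded on $\{\chi\le\xi\}$.
It is continuous in $(\chi,\xi)$, because $g=gf_R$ and the finite measures $\delta_\xi\otimes f_R\chi$ and $\delta_\xi\otimes f_R\xi$ depend weakly continuously on $(\chi,\xi)$.
So $I$ is a supremum of continuous functionals of the law of the pair.

For the last assertion, apply \eqref{eq:dual} on $Z$, and note that $(\xi,\ell)\mapsto g(\pi_\#\xi,\pi(\ell))$ is an admissible test function on $V$.
\end{proof}

\subsection{Equality cases and the converse}
Both results of this subsection rest on one lower bound.
Consider a birth-death interpolation whose endpoints have intensities $\E\xi_i=f_i\sigma$, where $\sigma$ is a finite measure and the $f_i$ are bounded.
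Then $\E\xi_t=f_t\sigma$ with $f_t=(1-t)f_0+tf_1$, and $\E\zeta=c\,\sigma$ for some $c\le f_0\wedge f_1$.

Under the measure $\E[\delta_{\xi_i}\otimes\xi_i]$, the conditional mean of $u_i$ given the point $x$ is $1-c(x)/f_i(x)$.
Jensen's inequality, the monotonicity of the cost functions and \eqref{eq:psi1} give
\begin{equation}\label{eq:lower}
t(1-t)\,\cC_t\ge\int\Psi_t(f_0,f_1)\,\dd\sigma .
\end{equation}
We write $\Poi(\sigma)$ for the law of the Poisson process with intensity $\sigma$.

\begin{proposition}\label{prop:equality}
Let $\sigma$ be finite, and let $f_0,f_1$ be bounded above and bounded away from zero.
For $\Gamma=\Poi(\sigma)$ and $\Pi_i=\Poi(f_i\sigma)$, every birth-death interpolation from $\Pi_0$ to $\Pi_1$ satisfies the reverse of \eqref{eq:main}.
In particular, \eqref{eq:main} is an equality.
\end{proposition}

\begin{proof}
Let $\Phi(f)=f\log f-f+1$, so that $\cH(\Pi_i|\Gamma)=\int\Phi(f_i)\,\dd\sigma$.
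Gibbs' inequality with the function $\xi\mapsto\xi(\log f_t)$ gives
\[
\cH(\Law\xi_t|\Gamma)\ge\int\Phi(f_t)\,\dd\sigma .
\]
Add \eqref{eq:lower}, and use $\Phi(f_t)+\Psi_t(f_0,f_1)=(1-t)\Phi(f_0)+t\Phi(f_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main} shows that (i) implies (ii).

Assume (iii).
Since $G$ is affine in each variable, $\partial_\ell G=\lim_{z_\ell\to\infty}G/z_\ell$.
By iteration, all non-zero derivatives of $G$ are log-concave.
They remain so when some variables are set to $1$.
Any family of disjoint sets can be refined into singletons, so (i) holds.

Assume (ii).
Take $z^0,z^1\in(0,\infty)^Z$, and put $z^t=(1-t)z^0+tz^1$.
For $i=0,1$, let
\[
\Pi_i(S)=\frac{\Gamma(S)}{G(z^i)}\prod_{\ell\in S}z^i_\ell,\qquad f_i(\ell)=\Pi_i(\{S:\ell\in S\}).
\]
Then $\cH(\Pi_i|\Gamma)=f_i\cdot\log z^i-\log G(z^i)$.
Gibbs' inequality gives $\cH(\Law\xi_t|\Gamma)\ge f_t\cdot\log z^t-\log G(z^t)$.
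Insert these relations into \eqref{eq:main}, together with \eqref{eq:lower} for the counting measure:
\begin{multline*}
\log G(z^t)-(1-t)\log G(z^0)-t\log G(z^1)\\
\ge\sum_{\ell\in Z}\Big[(1-t)f_0\log\frac{f_0}{z^0}+tf_1\log\frac{f_1}{z^1}-f_t\log\frac{f_t}{z^t}\Big](\ell).
\end{multline*}
The right side is non-negative, because $(f,z)\mapsto f\log(f/z)$ is jointly convex.
So (iii) holds.
\end{proof}

\section{Applications to concentration estimates}\label{sec:conc}
In this section, $\eta$ is a strongly log-concave point process with law $\Gamma$.
The arguments are Marton's \cite{Marton}.

\subsection{The convex distance}
Write $\xi\setminus\chi=\sum_x[\xi(x)-\chi(x)]_+\delta_x$.
Reitzner's convex distance \cite{Reitzner} from $\xi$ to a set $A$ of configurations is
\[
d_A(\xi)=\sup\Big\{\inf_{\chi\in A}\int g\,\dd(\xi\setminus\chi):\ g\ge0,\ \int g^2\,\dd\xi\le1\Big\}.
\]

\begin{corollary}\label{cor:convex}
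Let $r,s\ge0$, and let $A,B$ be Borel sets of positive probability such that $d_A\ge r$ on $B$ and $d_B\ge s$ on $A$.
Then
\[
\sqrt{\frac{r^2+s^2}2}\le\sqrt{\log\frac1{\Gamma(A)}}+\sqrt{\log\frac1{\Gamma(B)}} .
\]
In particular, $\Gamma(A)\Gamma(B)\le e^{-(r^2+s^2)/4}$.
\end{corollary}

For Poisson processes and $s=0$, the last bound is that of \cite{Reitzner} and \cite[Theorem 4.3]{GHP}.

\begin{proof}
Let $\Pi$ be any law on $\cN(Z)$, and let $g\ge0$.
The Cauchy--Schwarz inequality and the bound $\alpha_t(u)\ge u^2/2$ give
\begin{equation}\label{eq:CS}
\iint g\,\dd(\xi\setminus\chi)\,\Pi(\dd\chi)\le\Big(\int g^2\,\dd\xi\Big)^{1/2}\big(2c_t(\xi,\Pi)\big)^{1/2}.
\end{equation}
Hence $d_A(\xi)^2\le2c_t(\xi,\Pi)$ whenever $\Pi(A)=1$.
Apply \eqref{eq:transport} with $\Pi_0=\Gamma(\cdot|B)$ and $\Pi_1=\Gamma(\cdot|A)$ to get
\[
\frac{r^2+s^2}2\le\frac1t\log\frac1{\Gamma(B)}+\frac1{1-t}\log\frac1{\Gamma(A)} .
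\]
It remains to optimize over $t$.
\end{proof}

\subsection{Convex functionals}

\begin{corollary}\label{cor:functional}
Let $F(\eta)$ be integrable, and let $L>0$.
Suppose that, on a set of configurations of full probability, every $\xi$ admits a function $g_\xi\ge0$ with $\int g_\xi^2\,\dd\xi\le L^2$ such that
\[
F(\xi)-F(\chi)\le\int g_\xi\,\dd(\xi\setminus\chi)
\]
for all $\chi$ in that set.
Then, for every $r\ge0$, both $\Prob(F(\eta)\ge\E F(\eta)+r)$ and $\Prob(F(\eta)\le\E F(\eta)-r)$ are at most $e^{-r^2/(2L^2)}$.
\end{corollary}

\begin{proof}
Let $\Pi_0,\Pi_1$ have bounded densities with respect to $\Gamma$.
By \eqref{eq:CS} and \eqref{eq:transport},
\[
\Pi_0(F)-\Pi_1(F)\le L\Big(\frac2t\cH(\Pi_0|\Gamma)+\frac2{1-t}\cH(\Pi_1|\Gamma)\Big)^{1/2}.
\]
For the upper tail, take $\Pi_1=\Gamma$, let $\Pi_0$ be $\Gamma$ conditioned on the tail event, and let $t\to1$.
For the lower tail, exchange the roles of $\Pi_0$ and $\Pi_1$, and let $t\to0$.
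\end{proof}

For instance, let $F\colon\R^n\to\R$ be convex, non-decreasing in each coordinate, and $L$-Lipschitz for the Euclidean norm.
Taking a subgradient for $g_\xi$ shows that $F$ satisfies these dimension-free bounds under every strongly Rayleigh measure, and for a random basis of any matroid.

\begin{remark}\label{rem:onesided}
The distance $d_A$ charges the points of $\xi$ that must be removed, and not the points that must be added.
On a finite set, Talagrand's original distance $d^T_A$ charges both.
In our class, $d_A$ cannot be replaced by $d_A^T$.

To see this, let $\eta\subset\{1,\dots,n\}$ have a generating polynomial proportional to
\[
\int_0^\infty e^{-y}\prod_{i=1}^n(y+nz_i)\,\dd y .
\]
The integrand is jointly log-concave in $(y,z)$.
By Pr\'ekopa's theorem and Theorem~\ref{thm:converse}, $\eta$ is strongly log-concave.
Its size is a Poisson variable of mean $n$ conditioned to be at most $n$.

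Let $A$ consist of the full set alone.
Then $\Gamma(A)$ is of order $n^{-1/2}$.
On the other hand, $d^T_A(\eta)=(n-|\eta|)^{1/2}$ is at least $n^{1/4}$ with probability bounded away from zero.
So no bound $\Gamma(A)\,\Gamma(d^T_A\ge r)\le Ke^{-r^2/K}$ holds with a universal constant $K$.
\end{remark}

\section{Some open questions}\label{sec:open}

\subsection{The two-sided convex distance}
The example of Remark~\ref{rem:onesided} is not strongly Rayleigh, since its coordinates are positively correlated.
We do not know whether Talagrand's inequality for $d^T_A$ holds for all strongly Rayleigh measures.
It is known for conditioned Bernoulli variables \cite{AP}.

\subsection{The converse on general spaces}
We have proved the converse of Theorem~\ref{thm:main} only for simple processes on a finite set.
There, log-concavity of the generating function passes automatically to its derivatives.
We do not know which processes satisfy \eqref{eq:main} when multiple points or diffuse intensities are allowed.

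\end{document}
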